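\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theostar}{Theorem}
\renewcommand{\thetheostar}{\Alph{theostar}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}_f}
\newcommand{\so}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
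\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\bs}{\backslash}

\title[An expansion for the torsion in symmetric powers]{An asymptotic expansion for the torsion in symmetric powers on congruence subgroups of Bianchi groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a neat congruence subgroup of a Bianchi group $\SL_2(\so)$, and suppose that $X=\Gamma\bs\HH^3$ has $\kappa$ cusps. We prove that the logarithm of the order of the torsion subgroup of $H^2(\Gamma;\Sym^m\so^2)$ is $\frac{\vol(X)}{2\pi}m^2-\kappa\, m\log m+O(m)$, and we determine the linear term. Pfaff and Raimbault had bounded the leading coefficient to within a factor of about two. For the quotient of the orders of the torsion subgroups in degrees two and one we obtain an explicit formula with error $O(m^{1/4})$.
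\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following the work of Bergeron and Venkatesh \cite{BV}, one expects the torsion in the cohomology of an arithmetic hyperbolic $3$-manifold to be exponentially large, at a rate given by the volume. For closed manifolds and coefficients in large symmetric powers, such an asymptotic formula was proved by Marshall and M\"uller \cite{MM}. For manifolds with cusps, Pfaff and Raimbault \cite{PR} obtained upper and lower bounds. In this paper we replace these bounds by an asymptotic expansion. Its second term has no counterpart for closed manifolds: it counts the cusps.

We first fix notation. Let $F$ be an imaginary quadratic field with ring of integers $\so$, discriminant $d$, quadratic character $\varepsilon$, class number $h_F$ and $w_F$ units. Let $\Gamma(\fa)\subset\SL_2(\so)$ be the principal congruence subgroup of level $\fa$. We consider a group $\Gamma$ with $\Gamma(\fa)\subset\Gamma\subset\SL_2(\so)$ which is neat, meaning that only its unipotent elements have a root of unity as an eigenvalue. Let $X=\Gamma\bs\HH^3$, let $\kappa$ be the number of its cusps, and let $\Lambda(m)=\Sym^m\so^2$.

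For $\Gamma=\Gamma(\fa)$ with $N\fa$ large, the main theorem of \cite{PR} says that the limit points of $m^{-2}\log|H^2(\Gamma;\Lambda(m))_\tors|$ lie between
\[
\frac{\vol(X)}{2\pi}\Bigl(1-\frac{C_1}{N\fa}\Bigr)\qquad\text{and}\qquad\frac{\vol(X)}{\pi}\Bigl(1+\frac{C_2}{N\fa}\Bigr),
\]
and that $\log|H^1(\Gamma;\Lambda(m))_\tors|=O(m\log m)$. M\"uller and Rochon \cite{MR} state the first two bounds without the factors in brackets, for all neat subgroups of finite index. The factor $2$ remains, and they leave open whether the limit exists. We shall not use any of these bounds.

For an ideal $\fb$, let $\kappa_m(\fb)$ be the number of cusps of $\Gamma\cdot\Gamma(\fb)$ at which all eigenvalues of the stabilizer are $(m+2)$-th roots of unity. Let $\gamma_0$ be Euler's constant, and put
\begin{align*}
\mathfrak n_\Gamma(m)&=\sum_{\fq^j\mid\fa}\bigl(\kappa-\kappa_m(\fa\fq^{-j})\bigr)\log N\fq,\\
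\alpha_\Gamma(m)&=\frac{\vol(X)}{\pi}+\kappa\Bigl(1+\gamma_0+\log\frac{4\pi^2}{|d|}\Bigr)-\mathfrak n_\Gamma(m),\\
R_F(m)&=\sum_{p^j}\varepsilon(p^j)\Bigl\{\frac m{p^j}\Bigr\}\log p .
\end{align*}
The sums run over prime powers with $j\ge1$, the last one in increasing order, and $\{\cdot\}$ is the fractional part. The function $\alpha_\Gamma$ has period $w_F$.

\begin{theostar}\label{main}
Let $\Gamma$ be a neat congruence subgroup of $\SL_2(\so)$. As $m\to\infty$ one has
\begin{equation}\label{mainratio}
\log\frac{|H^2(\Gamma;\Lambda(m))_\tors|}{|H^1(\Gamma;\Lambda(m))_\tors|}=\frac{\vol(X)}{2\pi}m^2-\kappa\,m\log m+\alpha_\Gamma(m)\,m+\kappa R_F(m)+O(m^{1/4}),
\end{equation}
and $R_F(m)=o(m)$. Moreover, there is a continuous function $\beta_\Gamma$ on $\widehat\Z$ such that
\begin{equation}\label{mainH1}
\log|H^1(\Gamma;\Lambda(m))_\tors|=\beta_\Gamma(m)\,m+o(m),
\end{equation}
and $\beta_{\Gamma(\fa)}\ge\log N\fa$. In particular
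\begin{equation}\label{mainH2}
\log|H^2(\Gamma;\Lambda(m))_\tors|=\frac{\vol(X)}{2\pi}m^2-\kappa\,m\log m+\bigl(\alpha_\Gamma(m)+\beta_\Gamma(m)\bigr)m+o(m).
\end{equation}
\end{theostar}

Thus the limit exists and equals $\vol(X)/2\pi$, and the orders of the torsion groups determine both the volume and the number of cusps. If $\Gamma=\Gamma(\fa)$ and $\fa$ has two distinct prime factors not dividing $6$, then
\begin{equation}\label{principal}
\mathfrak n_\Gamma(m)=\kappa\Bigl(\log N\fa-\sum_{\fq\mid\fa}\frac{\log N\fq}{N\fq^2-1}\Bigr).
\end{equation}
The function $\beta_\Gamma$ is described in Section \ref{secH1} by Hilbert functions of rings of invariants. One should not expect $R_F(m)$ to be absorbed by the error term. Up to sign it is the remainder in the summatory function of the coefficients of $\zeta(s)L'(s,\varepsilon)/L(s,\varepsilon)$, so a bound $O(m^\theta)$ with $\theta<1/2$ would force every zero of $L(s,\varepsilon)$ on the critical line to be a zero of $\zeta$.

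The proof has two parts. The first is an asymptotic formula for the Reidemeister torsion of $X$ with bounded error. For even $m$ this is due to Menal-Ferrer and Porti \cite{MP}, who deduce it from M\"uller's theorem \cite{Mu} by Dehn filling. For odd $m$ our local system does not deform to one on the filled manifolds. We correct this by a character close to the trivial one, and use the twisted version of M\"uller's theorem from \cite{BDHP}.

The second and main part is the evaluation of the regulator, which is a product of denominators of Eisenstein classes. Harder conjectured that these denominators are given by Hecke $L$-values. Berger \cite{Be} proved lower bounds of this kind in many cases, notably at split primes $p>m$, and Branchereau \cite{Br} proved upper bounds for constant coefficients. We need matching bounds at all primes, and the term $m\log m$ comes from the primes $p\le m$. It turns out that the $L$-value has to be multiplied by the factorial ideal of $\so$ (see \cite{Bh}),
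\[
m!_F=\prod_\fq\fq^{\,\sum_{j\ge1}\lfloor m/N\fq^j\rfloor}.
\]
For the upper bound we use the simplest case of the equivariant coherent classes of Kings and Sprang \cite{KS}, whose constant terms for Bianchi groups were recently studied by Du \cite{Du}. We combine it with divisibilities at supersingular primes of the kind found by Katz \cite{Ka}. For the lower bound we follow Berger's idea of integrating a twisted Eisenstein series along a geodesic. The $L$-values which appear are controlled by Sinnott's method \cite{Si}, which was applied to elliptic curves at split primes in \cite{La} and \cite{KL}. We give proofs of the versions that we need.

The theorem does not cover groups with torsion or non-congruence subgroups. We also have no result for the ray $\Sym^m\otimes\overline{\Sym}{}^m$, about which \cite{PR} asks.

\medskip

In Section \ref{secR} we compute the Reidemeister torsion and reduce the problem to an index of lattices. Section \ref{secE} constructs a basis of Eisenstein classes. In Section \ref{secN} we state the main estimate for their $p$-adic norms. It is proved in Sections \ref{secU}--\ref{secLow}, and Theorem \ref{main} is deduced in Section \ref{secP}.

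\section{Reidemeister torsion and the regulator}\label{secR}

\subsection{Cohomology and the boundary}
Throughout, $m\ge3$ and $k=m+2$. Implied constants may depend on $F$, $\Gamma$ and $\fa$. Let $V$ be the space of homogeneous polynomials of degree $m$ in $z=(z_1,z_2)\in\C^2$. The group $\GL_2(\C)$ acts by $(gf)(z)=\det(g)^{-1}f(g^{-1}z)$, which is its natural action on the forms $f\,dz_1\wedge dz_2$. We identify $\Lambda=\Lambda(m)$ with the polynomials having coefficients in $\so$. Let $\Lambda^*\subset V^*$ be its $\so$-dual, and let $\ev_e\in V^*$ be evaluation at $e\in\C^2$. The standard basis of $\C^2$ is $\mathbf e_1,\mathbf e_2$.

For $e\in F^2\setminus0$ let $\fb_e$ be the fractional ideal generated by its coordinates. The stabilizer $\Gamma_e$ of the cusp $Fe$ consists of the maps $n_e(b)\colon z\mapsto z+b\det(e,z)e$, with $b$ in a lattice. Its invariants in $V^*$ and $\Lambda^*$ are $\C\ev_e$ and $\fb_e^{-m}\ev_e$. We write $n(b)=n_{\mathbf e_1}(b)$.

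If $f$ is a $V$-valued cocycle on $\Gamma$, there is a number $\lambda_f(e)$ such that
\begin{equation}\label{deflambda}
f_{n_e(b)}(e)=b\,\lambda_f(e)\qquad\text{for all }n_e(b)\in\Gamma_e .
\end{equation}
To see this, take $e=\mathbf e_1$ and compare the coefficients of $z_1^{m-1}z_2$ in $(\gamma-1)f_{\gamma'}=(\gamma'-1)f_\gamma$. The function $\lambda_f$ depends only on the class of $f$. It lies in the space $\mathcal B(\Gamma)$ of $\Gamma$-invariant functions on $F^2\setminus0$ which are homogeneous of degree $k$ under $F^\times$. This space has dimension $\kappa$.

Let $\overline X$ be the Borel--Serre compactification. We use the known description of its complex cohomology (\cite{Ha}, see also \cite[Section 4]{PR}): $H_0(\overline X;V^*)=0$, the map $H_2(\partial\overline X;V^*)\to H_2(\overline X;V^*)$ is bijective, and $f\mapsto\lambda_f$ is an isomorphism $\lambda\colon H^1(\Gamma;V)\to\mathcal B(\Gamma)$.

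For each cusp $P$ of $X$ choose a representative $e_P$ and generators $\mu_P=n_{e_P}(b_P)$, $\mu_P'=n_{e_P}(\sigma_Pb_P)$ of $\Gamma_{e_P}$. Then $\sigma_P\notin\R$. The image of $H^1(\overline X;\Q)$ in $H^1(\partial\overline X;\Q)$ is Lagrangian, hence transverse to one of the $2^\kappa$ coordinate Lagrangians. After exchanging $\mu_P$ and $\mu'_P$ at some cusps, we may therefore assume that evaluation on the $\mu_P$ maps some subspace $W\subset H^1(\overline X;\Q)$ isomorphically onto $\Q^\kappa$.

Let $T_P$ be the boundary torus at $P$. The cycles $h_{1,P}=\mu_P\otimes\ev_{e_P}$ and $h_{2,P}=T_P\otimes\ev_{e_P}$ give bases $h_1,h_2$ of the homology with coefficients in $V^*$. Let $\tau_m$ be the absolute value of the Reidemeister torsion for these bases. Our convention for a based chain complex is
\begin{equation}\label{deftau}
\tau=\prod_i|\det(\partial y_{i+1},h_i,y_i)|^{(-1)^{i+1}},
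\end{equation}
where $y_i$ is a family of $i$-chains such that $\partial y_i$ is a basis of the boundaries.

\subsection{Growth of the Reidemeister torsion}
Let $Y$ be a closed oriented hyperbolic $3$-manifold, $\rho$ a lift of its holonomy to $\SL_2(\C)$, and $\chi$ a character of $\pi_1Y$ of finite order. Then $\chi\otimes\Sym^m\rho$ is acyclic, and for $m\ge6$
\begin{equation}\label{closed}
\log\frac{\tau(Y;\chi\otimes\Sym^m\rho)}{\tau(Y;\chi\otimes\Sym^{m-2}\rho)}=\frac m\pi\vol(Y)-\sum_\gamma\log|1-\chi(\gamma)\epsilon_\gamma^m|.
\end{equation}
Here $\gamma$ runs over the oriented prime closed geodesics, and $\epsilon_\gamma$ is the eigenvalue of $\rho(\gamma)$ of modulus less than $1$. This is due to M\"uller \cite{Mu} for $\chi=1$, and the extension to unitary $\chi$ is in \cite[Sections 4--5]{BDHP}.

\begin{prop}\label{propR}
One has $\log\tau_m=\frac{\vol(X)}{4\pi}m(m+2)+O(1)$.
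\end{prop}

\begin{proof}
Let $X_n$ be obtained by filling each cusp along $s_P=\mu_P^n\mu_P'$. We use Thurston's Dehn filling theorem (see \cite{NZ}, \cite{MP}). For large $n$ the manifold $X_n$ is hyperbolic, $X_n\to X$ geometrically, and $\vol(X_n)\to\vol(X)$. The cores of the solid tori are geodesics homotopic to the $\mu_P$. The holonomies lift to representations $\rho_n$ of $\Gamma$ converging to the inclusion in $\SL_2(\C)$. The matrices $\rho_n(\mu_P)$ and $\rho_n(\mu'_P)$ have a common eigenvector $e_{P,n}\to e_P$, with eigenvalues $e^{u/2}$ and $e^{u'/2}$, where
\[
nu+u'=2\pi i,\qquad u'/u\to\sigma_P .
\]
In particular $\rho_n(s_P)=-1$.

Let $r\in\{1,2\}$ have the parity of $m$. For large $n$ there is a unique $a_n\in W$ with $a_n(s_P)=n$ for all $P$. It converges to the class $a\in W$ with $a(\mu_P)=1$ for all $P$. Put $\chi_n=\exp(r\pi i\,a_n/n)$, and let $\varrho_{n,m}$ be the representation $\chi_n\otimes\Sym^m\rho_n$ on $V^*$. It is trivial on the $s_P$, so it factors through $\pi_1X_n$. A lift of the holonomy of $X_n$ differs from $\rho_n$ by a sign character, so \eqref{closed} applies to the pair $\varrho_{n,m}$, $\varrho_{n,m-2}$.

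Since $|e^u|\ne1$ and $\chi_n(\mu_P)\neq1$, no eigenvalue of $\varrho_{n,m}(\mu_P)$ equals $1$. Thus $\varrho_{n,m}$ is acyclic on the tori and solid tori. By the Mayer--Vietoris formula it is acyclic on $\overline X$, and
\[
\tau(\overline X;\varrho_{n,m})=\tau(X_n;\varrho_{n,m})\prod_P|\det(1-\varrho_{n,m}(\mu_P))|.
\]
When we pass from $m-2$ to $m$, the determinant at $P$ is multiplied by
\[
|\epsilon|^{-m}\,|1-\chi_n(\mu_P)\epsilon^m|\,|1-\chi_n(\mu_P)^{-1}\epsilon^m|,
\]
where $\epsilon$ is the smaller eigenvalue of $\rho_n(\mu_P)$. The first factor tends to $1$. The other two cancel the terms of \eqref{closed} coming from the two orientations of the core.

Every other prime geodesic of $X_n$ meets the thick part for a fixed small Margulis constant, and this thick part has bounded diameter. So the lengths of these geodesics are bounded below, and by volume comparison $O(e^{2t})$ of them have length at most $t$, uniformly in $n$. They contribute $O(e^{-Cm})$ to \eqref{closed}, for some $C>0$. Hence, for fixed $m\geq 6$ and $n\to\infty$,
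\begin{equation}\label{ration}
\log\frac{\tau(\overline X;\varrho_{n,m})}{\tau(\overline X;\varrho_{n,m-2})}=\frac m\pi\vol(X)+O(e^{-Cm})+o(1).
\end{equation}

The cellular complexes of the $\varrho_{n,m}$ have the same underlying spaces as that of $V^*$, and their differentials $\partial_n$ converge to $\partial$. The chains $T_P\otimes\ev_{e_{P,n}}$ converge to $h_{2,P}$. The eigenvalues of $\mu_P$ and $\mu'_P$ on $\ev_{e_{P,n}}$ are $1+x/n+o(1/n)$ and $1+x'/n+o(1/n)$, where
\[
x=\pi i(r+m),\qquad x'=\pi i\bigl(r\,a(\mu'_P)+m\sigma_P\bigr).
\]
So $n\,\partial_n(T_P\otimes\ev_{e_{P,n}})$ converges to $\pm(x\mu'_P-x'\mu_P)\otimes\ev_{e_P}$. By \eqref{deflambda} this cycle is homologous to $\pm r\pi i(\sigma_P-a(\mu_P'))h_{1,P}$. In \eqref{deftau} for $\partial_n$, take the families $y_i$ chosen for $\partial$ and add the chains $T_P\otimes\ev_{e_{P,n}}$ to $y_2$. This gives
\[
\lim_{n\to\infty}n^\kappa\tau(\overline X;\varrho_{n,m})=\tau_m\prod_Pr\pi|\sigma_P-a(\mu'_P)|.
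\]
The product is non-zero, and it is the same for $m$ and $m-2$. Thus \eqref{ration} yields $\log(\tau_m/\tau_{m-2})=m\vol(X)/\pi+O(e^{-Cm})$, and the proposition follows by summation.
\end{proof}

\subsection{The regulator}
Let $\mathcal B_\so\subset\mathcal B(\Gamma)$ be the lattice of functions whose value at each $e$ lies in $\fb_e^k$. Put
\[
\mathcal D_m=[\mathcal B_\so:\lambda(H^1(\Gamma;\Lambda)_\free)],
\]
where the index of two lattices means the ratio of their covolumes.

\begin{prop}\label{propreg}
One has
\[
\log\frac{|H^2(\Gamma;\Lambda)_\tors|}{|H^1(\Gamma;\Lambda)_\tors|}=\frac{\vol(X)}{2\pi}m(m+2)-\log\mathcal D_m+O(1).
\]
\end{prop}

\begin{proof}
Write $H_i=H_i(\overline X;\Lambda^*)$. Then $|H_{i,\tors}|=|H^{i+1}(\Gamma;\Lambda)_\tors|$. The group $H_2$ is torsion-free, because $\overline X$ is homotopy equivalent to a $2$-complex. The torsion of the underlying real complex is $\tau_m^2$, so by \cite[Section 2.2]{BV}
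\[
\tau_m^2=\frac{|H_{1,\tors}|}{|H_0|}\cdot\frac{[H_{1,\free}:\bigoplus\so h_{1,P}]}{[H_2:\bigoplus\so h_{2,P}]}.
\]

We claim that $H_2(\partial\overline X;\Lambda^*)\to H_2$ is onto. Its cokernel is finite, and by Poincar\'e duality it is the kernel of $H^1(\overline X;\Lambda^*)\to H^1(\partial\overline X;\Lambda^*)$. A torsion class in this kernel comes from an element of $(V^*/\Lambda^*)^\Gamma$ which lies in the image of $\C\ev_e$ for every $e\in F^2\setminus0$. Since $\ev_{\mathbf e_1}$ and $\ev_{\mathbf e_2}$ are part of an $\so$-basis of $\Lambda^*$, this element is zero.

Hence $H_2=\bigoplus\fb_{e_P}^{-m}h_{2,P}$, and the quotient of the two indices is $[H_{1,\free}:\bigoplus\fb_{e_P}^{-m}h_{1,P}]$. The dual lattices are $H^1(\Gamma;\Lambda)_\free$ and $\{f: b_P\lambda_f(e_P)\in\fb_{e_P}^m\text{ for all }P\}$. So this index is $\mathcal D_m$ times a constant independent of $m$, and Proposition \ref{propR} completes the proof.
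\end{proof}

\section{The adelic Eisenstein classes}\label{secE}

\subsection{Eisenstein series}
Let $(w,y)\in\C\times\R_{>0}$ be the coordinates on $\HH^3$. The closed $V$-valued form $\omega=(z_1-wz_2)^m\,dw$ is fixed by the stabilizer of $\mathbf e_1$ in $\GL_2(\C)$. For $x=g\mathbf e_1$ put $\omega_x=g\omega$. Then $\omega_{\alpha x}=\alpha^{-k}\omega_x$.

Let $\A$ be the finite adeles of $F$. A test function is a locally constant function $\phi\colon\A^2\to\C$ with compact support, and $(g\phi)(x)=\phi(g^{-1}x)$. Since $k>4$, the Eisenstein series
\[
\Eis(\phi)=\sum_{x\in F^2\setminus0}\phi(x)\,\omega_x
\]
converges absolutely. It is a closed form, and $g\Eis(\phi)=\Eis(g\phi)$ for $g\in\GL_2(F)$. If $\Psi$ is a primitive of it, its cohomology class is given by the cocycle $\gamma\mapsto\Psi-\gamma\Psi$ on any congruence subgroup fixing $\phi$.

\begin{lem}\label{lemEis}
\begin{itemize}
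\item[(i)] As $y\to\infty$, $\Psi(w,y)$ tends to a polynomial in $w,\bar w$. Moreover $\lambda_{\Eis(\phi)}(e)=\sum_{\alpha\in F^\times}\phi(\alpha e)\alpha^{-k}$.
\item[(ii)] Let $i+j=m$ with $i,j\ge2$. The coefficient of $z_1^iz_2^j$ in the integral of $(m+1)\Eis(\phi)$ along the geodesic from $\infty$ to $0$ is
\[
P_{ij}(\phi)=\sum_{x_1,x_2\in F^\times}\phi(x_1,x_2)\,x_1^{-i-1}x_2^{-j-1}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) An Eisenstein series differs from its constant term by a rapidly decreasing form. The terms with $x_2=0$ contribute $\sum_\alpha\phi(\alpha\mathbf e_1)\alpha^{-k}\omega$ to the constant term. The others contribute a multiple of $\int_\C\omega_{(u,1)}d^2u$. This form transforms under the upper triangular group by the same character as $z_2^md\bar w$. The restriction of this character to the compact torus occurs only once in $V\otimes_\R T^*_{(0,1)}\HH^3$, so the two forms are proportional. Both assertions follow for the cusp $\infty$, and the formula for general $e$ follows by equivariance.

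(ii) For $r,r'\in\C$ the integral of $(m+1)\omega$ from $r$ to $r'$ is $\bigl((z_1-rz_2)^{m+1}-(z_1-r'z_2)^{m+1}\bigr)/z_2$. By equivariance, if $x_1x_2\ne0$ then
\[
(m+1)\int_\infty^0\omega_x=\frac{(z_2/x_2)^{m+1}-(z_1/x_1)^{m+1}}{x_1z_2-x_2z_1}=\sum_{i+j=m}\frac{z_1^iz_2^j}{x_1^{i+1}x_2^{j+1}}.
\]
If $x_1x_2=0$, then $\omega_x$ restricts to zero on the geodesic. The diagonal torus preserves the geodesic, so the integral of the absolute value of the $(i,j)$-coefficient of $\omega_x$ is a constant times $|x_1|^{-i-1}|x_2|^{-j-1}$. This justifies termwise integration.
\end{proof}

\subsection{Decomposition under Hecke characters}
A character of type $a$ is a homomorphism $\psi\colon\A^\times\to\C^\times$ with open kernel such that $\psi(\alpha)=\alpha^{-a}$ for $\alpha\in F^\times$. For a prime $\fq$ let $\varpi_\fq\in F_\fq\subset\A$ be a uniformizer, regarded as an idele with the other components equal to $1$. If $a\ge3$ and the conductor $\mathfrak f_\psi$ divides $\fc$, put
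\[
L_\fc(\psi)=\prod_{\fq\nmid\fc}(1-\psi(\varpi_\fq))^{-1}.
\]
Let $\psi$ have type $k$, and let $\phi$ be a test function with $\phi(ux)=\psi(u)^{-1}\phi(x)$ for $u\in\widehat\so^\times$. We define
\[
\Eis_\psi(\phi)=\frac1{w_F}\sum_t\psi(t)\Eis(\phi(t\,\cdot)),
\]
where $t$ runs over ideles representing the class group. This does not depend on the representatives, and
\begin{equation}\label{central}
\Eis_\psi(\phi(t\,\cdot))=\psi(t)^{-1}\Eis_\psi(\phi)\qquad(t\in\A^\times).
\end{equation}

Let $\fq^f$ be the exact power of $\fq$ dividing $\mathfrak f_\psi$. For $j\ge f$ let $W_j$ be the space of functions on the primitive vectors of $\so_\fq^2$ which depend only on the class modulo $\fq^j$ and transform by $\psi^{-1}$ under $\so_\fq^\times$. Put $U_f=W_f$, and for $j>f$ let $U_j$ be the orthogonal complement of $W_{j-1}$ in $W_j$. By Casselman \cite{Ca}, the $U_j$ are irreducible and pairwise inequivalent representations of $\GL_2(\so_\fq)$.

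For $j\ge1$ we extend the elements of $U_j$ by zero to $F_\fq^2$. We identify $U_0$ with the line spanned by the characteristic function of $\so_\fq^2$. For $\fc=\prod\fq^{j_\fq}$ divisible by $\mathfrak f_\psi$ we obtain a space of test functions $U(\psi,\fc)=\bigotimes_\fq U_{j_\fq}$.

Let $\mathcal P$ be the set of primitive vectors in $\widehat\so^2$, and let $\mathcal Y=\A^\times\mathcal P=\SL_2(\A)\mathbf e_1$. For $\phi\in U(\psi,\fc)$ define a function on $\mathcal Y$ by $\lambda_{\psi,\phi}(te)=\psi(t)^{-1}\phi(e)$, where $e\in\mathcal P$.

\begin{lem}\label{lemdec}
For every ideal $\fb$, the maps $\phi\mapsto\lambda_{\psi,\phi}$ give an $\SL_2(\so)$-equivariant isomorphism
\[
\bigoplus_{\psi\text{ of type }k}\ \bigoplus_{\mathfrak f_\psi\mid\fc\mid\fb}U(\psi,\fc)\cong\mathcal B(\Gamma(\fb)).
\]
For $\phi\in U(\psi,\fc)$ one has $\lambda_{\Eis_\psi(\phi)}=L_\fc(\psi)\lambda_{\psi,\phi}$.
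\end{lem}

\begin{proof}
By strong approximation for $\SL_2$ and for the additive group, the orbits of $\Gamma(\fb)$ on $F^2\setminus0$ correspond to the orbits of its closure on $\mathcal Y$. The orbits in $\mathcal P$ are the residue classes modulo $\fb$. So $\mathcal B(\Gamma(\fb))$ is a space of functions on $\mathcal Y$, and $\A^\times$ acts on it by translation. The eigencharacters are the $\psi^{-1}$, with $\psi$ of type $k$ and $\mathfrak f_\psi\mid\fb$. Restriction to $\mathcal P$ identifies an eigenspace with the tensor product of the spaces $W_j$ for $\fq^j\,\|\,\fb$. This proves the first claim.

By Lemma \ref{lemEis}, $\lambda_{\Eis_\psi(\phi)}(e)$ is the sum of $\psi(t)\phi(te)$ over $t\in\A^\times/\widehat\so^\times$. This sum is $L_\fc(\psi)\lambda_{\psi,\phi}(e)$.
\end{proof}

Choose a basis of each $U(\psi,\fc)^\Gamma$ with $\fc\mid\fa$. The space $U(\psi,\fc)$ depends on $\psi$ only through its restriction to $\widehat\so^\times$, so we can take all basis vectors from a finite set of $\overline\Q$-valued functions independent of $m$. We obtain $\kappa$ triples $(\psi_\iota,\fc_\iota,\phi_\iota)$. The forms $\eta_\iota=\Eis_{\psi_\iota}(\phi_\iota)$ give a basis of $H^1(\Gamma;V)$.

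For $\fb\mid\fa$, the number of $\iota$ with $\fc_\iota\mid\fb$ is $\dim\mathcal B(\Gamma\cdot\Gamma(\fb))=\kappa_m(\fb)$. Therefore
\begin{equation}\label{conductors}
\sum_\iota\log N\fc_\iota=\mathfrak n_\Gamma(m).
\end{equation}

\section{The \texorpdfstring{$p$}{p}-adic norms of the Eisenstein classes}\label{secN}

\subsection{The main estimate}
From now on $m$ is large. We fix a positive integer $N\in\fa$ divisible by $4$. By a place $v$ above $p$ we mean an isomorphism $\C\cong\overline\Q_p$. It gives an absolute value on $\C$ with $|p|_v=1/p$, a valuation ring $\so_v\subset\C$, and a prime $\fp$ of $\so$. For an idele $t$ put $|t|_v=|t_\fp|_v$, and similarly for fractional ideals. If $\psi$ has type $a$, then
\begin{equation}\label{abspsi}
|\psi(t)|_v=|t|_v^{-a},
\end{equation}
because the two sides agree on a subgroup of finite index.

The lattices $\Lambda$, $H^1(\Gamma;\Lambda)_\free$ and $\mathcal B_\so$ define norms $\|\cdot\|_v$ on $V$, $H^1(\Gamma;V)$ and $\mathcal B(\Gamma)$, whose unit balls are their $\so_v$-spans. A class has norm at most $1$ exactly when it contains a cocycle with values in $\Lambda\otimes_\so\so_v$.

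We write $A\lesssim B$ if $A\le e^{\epsilon_p(m)}B$, where the numbers $\epsilon_p(m)\ge0$ depend only on $\Gamma$, $\fa$, $N$, $p$, $m$ and satisfy
\[
\sum_p\epsilon_p(m)=O(m^{1/4}).
\]
We write $A\approx B$ if $A\lesssim B\lesssim A$. For example, $|x|_v\approx1$ if $x$ is a fixed non-zero algebraic number, or an integer $x(m)$ between $1$ and $m^2$.

For each $p$ we fix an integer $c=c_p>1$ with $c\equiv1\bmod N$. We take $c=1+N$ if $p\mid N$, and a primitive root modulo $p^2$ otherwise. Then $|c^j-1|_v$ equals $|Nj|_v$ if $p\mid N$. For other $p$ it equals $|pj|_v$ if $p-1$ divides $j$, and $1$ if not. By the divisor bound,
\begin{equation}\label{smooth}
|c^j-1|_v\approx1\qquad\text{for }j\in\{m-2,\,m,\,m+2,\,2m\}.
\end{equation}

Choose $\Omega\in\C$ so that the lattice $\Omega\so$ has discriminant $g_2^3-27g_3^2=1$. For a fractional ideal $\fb$ put
\[
r_v(\fb)=|\Omega|_v^k\,|\fb^k\,m!_F|_v^{-1}.
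\]

\begin{prop}\label{propnorm}
For all $a_\iota\in\C$ one has $\bigl\|\sum_\iota a_\iota[\eta_\iota]\bigr\|_v\approx\max_\iota|a_\iota|_v\,r_v(\fc_\iota)$.
\end{prop}

The upper bound is proved in Section \ref{secU} and the lower bound in Section \ref{secLow}. Both use the lemma below.

\subsection{The formal group}
The curve $E_\fb=\C/\fb$ has complex multiplication, so it has a smooth model over $\so_v$. The pair $(E_\so,\Omega\,dz)$ is defined over $\overline\Q$ and has discriminant $1$. Hence $\Omega\,dz$ generates the invariant differentials of the smooth model. Using isogenies of degree prime to $p$, we see that a generator for $E_\fb$ is
\begin{equation}\label{neron}
dZ=\Omega\beta^{-1}dz,\qquad\text{where }\beta\in F^\times,\ |\beta|_v=|\fb|_v,
\end{equation}
and that the formal groups of all the $E_\fb$ are isomorphic. Let $t$ be a formal parameter with logarithm $Z=t+\cdots$. Let $M_v(i)$ be the largest absolute value of the coefficient of $Z^i$ in an element of $\so_v[[t]]$. It does not depend on $t$, and $M_v(i)\ge1$.

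\begin{lem}\label{lemformal}
\begin{itemize}
\item[(i)] If $i+j=m$, then $M_v(i)M_v(j)\le|m!_F|_v^{-1}$.
\item[(ii)] For each $v$ there are $i,j\ge2$ with $i+j=m$ and $M_v(i)M_v(j)\gtrsim|m!_F|_v^{-1}$. If $p\mid N$ one can take $j=2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We use the link with integer-valued polynomials from \cite{dSI}. Let $h=\sum h_nZ^n\in\so_v[[t]]$. For $a\in\so$, the series $h([a]t)=\sum h_na^nZ^n$ lies in $\so_v[[t]]$. Its coefficient of $t^i$ is a polynomial $h_ia^i+\cdots$ in $a$ which is integral on $\so$. Hence $|h_i|_v\le|i!_F|_v^{-1}$ by \cite{Bh}. Finally, $i!_F\,j!_F$ divides $m!_F$.

(ii) Put $q=N\fp$. Over the completion of $\so_v$, our formal group is isomorphic to any Lubin--Tate group of $F_\fp$. It has a homomorphism $\exp(\Omega_pZ)$ to the multiplicative group with $|\Omega_p|_v=|p|_v^{1/(p-1)}|\fp|_v^{-1/(q-1)}$, see \cite[Section 3 and Appendix]{ST}. Thus $M_v(i)\ge|\Omega_p^i/i!|_v$.

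If $p$ splits, then $|\Omega_p|_v=1$ and $|m!_F|_v=|m!|_v$. We take $j=2$ and lose only the factor $|m(m-1)|_v$.

If $p$ does not split, Legendre's formula for the valuation of $(m-2)!$ gives
\begin{equation}\label{crude}
M_v(m-2)\ge\frac{|\fp|_v^{-(m-2)/(q-1)}}{pm}\ge\frac{|m!_F|_v^{-1}}{p^3m}.
\end{equation}
The sum of $\log(p^3m)$ over $p\le m^{1/4}$ is $O(m^{1/4})$. So $j=2$ works for these primes, which include the divisors of $Nd$.

There remain the inert primes $p>m^{1/4}$. Write $m=rq+j$ with $0\le r,j<q=p^2$. Then $|m!_F|_v^{-1}=p^r$, and we may assume $r\ge1$. Only boundedly many of these primes have $j\le1$, since then $p^2$ divides $m(m-1)$, and for them we use \eqref{crude}. Otherwise we take $i=rq$ and use the Lubin--Tate group with $Z=\sum_nt^{q^n}/p^n$. By Lagrange inversion, the coefficient of $Z^{rq}$ in $t^r$ is
\[
\frac1q\binom{-rq}rp^{-r}=\pm\binom{rq+r-1}{r-1}p^{-r}.
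\]
The last binomial coefficient is prime to $p$ by Lucas' theorem. So $M_v(rq)\ge p^r$.
\end{proof}

\section{Bounding the norms from above}\label{secU}

\begin{prop}\label{propupper}
Let $\fb$ be a fractional ideal and $A=E_\fb\times E_\fb$. Let $x\in A[\fa]$, and let $\phi_x$ be the test function whose restriction to $F^2$ is the characteristic function of $-x+(\fb\oplus\fb)$. Then the class of $\Eis(\phi_x)$ in $H^1(\Gamma(\fa);V)$ has norm $\lesssim r_v(\fb)$.
\end{prop}

\begin{proof}
We construct an integral cocycle and identify it by its boundary values. With $c=c_p$, consider the function
\[
D=1_{A[c^2]}-(1+c^4)1_{A[c]}+c^41_{\{0\}}
\]
on $A$. It is invariant under $\SL_2(\so)$, vanishes at $0$, and has sum zero. Regard $A$ as an abelian scheme over the integers $R\subset\so_v$ of a large finite extension of $\Q_p$. Then $S=A[c^2]\setminus0$ is a disjoint union of sections. It does not meet the section $x$, since $c$ is prime to $pN$. Let $\mathcal K$ be the sheaf of relative $2$-forms. There is an exact sequence
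\[
0\to H^1(A,\mathcal K)\to H^1(A\setminus S,\mathcal K)\to H^2_S(A,\mathcal K)\to H^2(A,\mathcal K)=R.
\]
A section with local equations $t_1,t_2$ has a fundamental class $[dt_1\wedge dt_2/t_1t_2]$, which maps to $1\in R$. So $D$ defines an element of $H^2_S(A,\mathcal K)$ which lifts to a class $\theta_0\in H^1(A\setminus S,\mathcal K)$. Put $\theta=\theta_0+[-1]^*\theta_0$. For $\gamma\in\SL_2(\so)$ the class $\gamma\theta-\theta$ lies in $H^1(A,\mathcal K)$ and is fixed by $[-1]$. This module is torsion-free and $[-1]$ acts on it by $-1$. Hence $\gamma\theta=\theta$.

Let $\mathcal T$ be the $\mathcal K$-torsor on $A\setminus S$ with class $\theta$. Each $\gamma$ lifts to $\mathcal T$. The lift is unique up to a translation-invariant $2$-form, because $S$ has codimension two. Choose a section $s$ of $\mathcal T$ over the local scheme of $A$ at the reduction of $x$. For $\gamma\in\Gamma(\fa)$ let $f_\gamma\,dz_1\wedge dz_2$ be the part of degree $m$ of the Taylor expansion of $\gamma s-s$ at $x$. It does not depend on the lift, and $\gamma$ acts linearly in the coordinates $z$ centred at $x$. So $f$ is a $V$-valued cocycle. The expansion of $\gamma s-s$ lies in $R[[t_1,t_2]]\,dZ_1\wedge dZ_2$. By \eqref{neron} and Lemma \ref{lemformal}(i),
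\[
\|f_\gamma\|_v\le r_v(\fb).
\]

We compute $\lambda_f$ analytically, identifying $2$-forms with functions by means of $dz_1\wedge dz_2$. Let $\gamma=n_e(b)\in\Gamma(\fa)$. It fixes every point of the curve $C=x+\C e$ in $A$. So the restriction of $\gamma s'-s'$ to $C$ is the same for all local holomorphic sections $s'$ of $\mathcal T$. It defines a holomorphic function $h$ on $C\setminus S$.

Near $a\in C\cap S$ take unimodular linear coordinates $u_1,u_2$ centred at $a$ in which $e=(1,0)$. There are sections $s_i$ on $\{u_i\ne0\}$ with $s_1-s_2=\pm2D(a)/u_1u_2$, where the sign is universal. Then
\[
\gamma s_1-s_1=\gamma s_2-s_2\pm\frac{2bD(a)}{u_1(u_1-bu_2)}.
\]
This shows that $\gamma s_2-s_2$ extends across $u_2=0$ away from the origin, and hence everywhere by Hartogs' theorem. So $h$ has principal part $\pm2bD(a)u_1^{-2}$ at $a$. Up to a constant, $h$ is therefore the corresponding sum of translates of the Weierstrass function of $C$.

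Since $f_\gamma(e)$ is the coefficient of $u^m$ in $h(x+ue)$, we get
\[
\lambda_f(e)=\pm2(m+1)\sum_{\alpha\in F^\times}D(x+\alpha e)\alpha^{-k}.
\]
Now $cx=x$, so $1_{A[c^j]}(x+\alpha e)=\phi_x(c^j\alpha e)$. By Lemma \ref{lemEis} and the injectivity of $\lambda$,
\[
[f]=\pm2(m+1)(c^k-1)(c^k-c^4)\,[\Eis(\phi_x)].
\]
The proposition now follows from \eqref{smooth}.
\end{proof}

The function $\phi_\iota(t\,\cdot)$ is a linear combination of functions $\phi_x$ for $\fb=t^{-1}\fc_\iota$, and the coefficients are values of $\phi_\iota$. By \eqref{abspsi} we have $|\psi_\iota(t)|_v\,r_v(t^{-1}\fc_\iota)=r_v(\fc_\iota)$. So $[\eta_\iota]$ has norm $\lesssim r_v(\fc_\iota)$ on $\Gamma(\fa)$. The transfer gives the same on $\Gamma$, at the cost of the fixed factor $[\Gamma:\Gamma(\fa)]$. This proves the upper bound in Proposition \ref{propnorm}.

\section{Hecke \texorpdfstring{$L$}{L}-values modulo \texorpdfstring{$p$}{p}}\label{secL}

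In this section and the next one, $m$ and $v$ are fixed. We choose a prime $\ell\nmid6pNh_F$ which splits in $F$ and a prime $\fl$ above it, so that $\so_\fl=\Z_\ell$. Let $G_n=(1+\ell\Z_\ell)/(1+\ell^n\Z_\ell)$. The following lemma adapts the argument of Sinnott \cite{Si}. It applies to ordinary and supersingular curves alike.

\begin{lem}\label{lemSinnott}
Let $E$ be an elliptic curve over $\overline{\mathbb F}_p$ with an action of $\so$, and identify $E[\fl^\infty]$ with $\Q_\ell/\Z_\ell$. Let $f_\delta$ be finitely many rational functions on $E$, not all constant, whose poles have trivial $\fl$-primary component. Let $a_\delta\in\Z_\ell^\times$ be pairwise distinct modulo $F^\times$. Then for all large $n$ and all injective characters $\xi\colon G_n\to\overline{\mathbb F}{}_p^\times$,
\[
\sum_{u\in G_n}\xi(u)\sum_\delta f_\delta(a_\delta u\ell^{-n})\ne0.
\]
\end{lem}

\begin{proof}
Let $\mathbb F_Q$ be a finite field over which $E$, the action of $\so$, the points of $E[\ell]$ and the $f_\delta$ are defined. Let $\ell^s$ be the exact power of $\ell$ dividing $Q-1$, so that $s\ge1$. Frobenius acts on $E[\fl^\infty]$ by some $\pi_Q\in1+\ell\Z_\ell$. The inner sum $g(u)$ therefore satisfies $g(u)^Q=g(\pi_Qu)$.

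Suppose that the sum vanishes for some $\xi$, with $n>2s$. Then it also vanishes for $\xi^Q,\xi^{Q^2},\dots$. These are all the characters which agree with $\xi$ on the subgroup $\{1+j\ell^{n-s}\}$. By Fourier inversion,
\[
\sum_{j\bmod\ell^s}\zeta^jg\bigl((1+j\ell^{n-s})u\bigr)=0\quad\text{for all }u,\qquad\text{where }\zeta=\xi(1+\ell^{n-s}).
\]
Put $g_\delta(z)=\sum_j\zeta^jf_\delta(z+a_\delta j\ell^{-s})$. Taking $u\equiv1\bmod\ell^s$ gives
\begin{equation}\label{coset}
\sum_\delta g_\delta(a_\delta x)=0\qquad\text{for all }x\in\ell^{-n}+E[\fl^{n-s}].
\end{equation}
The translates which make up $g_\delta$ have disjoint sets of poles, so $g_\delta$ is non-constant whenever $f_\delta$ is. If the lemma is false, then \eqref{coset} holds for infinitely many $n$ with the same $\zeta$.

Let $Y$ be the Zariski closure of $\Xi=\{(a_\delta x)_\delta:x\in E[\fl^\infty]\}$ in $\prod_\delta E$. Since $\Xi$ is a divisible group, $Y$ is an abelian variety. The projections $p_\delta\colon Y\to E$ are onto. Let $Y'$ be the closure of the zero set of $\sum g_\delta\circ p_\delta$. By \eqref{coset}, the closed sets $\{y:y+\Xi[\ell^j]\subset Y'\}$ are non-empty. They decrease with $j$, so they have a common point. Thus $Y'$ contains a translate of $\Xi$, and $\sum g_\delta\circ p_\delta=0$ on $Y$.

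Take $\delta$ with $g_\delta$ non-constant. A component of the polar divisor of $g_\delta\circ p_\delta$ must also be a polar component of $g_{\delta'}\circ p_{\delta'}$ for some $\delta'\ne\delta$. Hence $\ker p_\delta$ and $\ker p_{\delta'}$ have the same reduced identity component. So $p_{\delta'}=\vartheta p_\delta$ for some $\vartheta\in\End(E)\otimes\Q$.

This element acts by $a_{\delta'}/a_\delta$ on the line in the rational $\ell$-adic Tate module which corresponds to $\fl$. The stabilizer of this line in $\End(E)\otimes\Q$ is a division algebra containing $F$. It embeds in $\Q_\ell$, so it is commutative and equals $F$. Thus $a_{\delta'}/a_\delta\in F^\times$, a contradiction.
\end{proof}

Let $\mathcal C=\A^\times/F^\times\prod_{\fq\ne\fl}\so_\fq^\times$. It contains $1+\ell\Z_\ell$ with index prime to $\ell$. So $\mathcal C=\Delta\times(1+\ell\Z_\ell)$ with $\Delta$ finite. By a twist of level $n$ we mean a character of $\mathcal C$ which comes from an injective character of $G_n$.

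\begin{prop}\label{propL}
Let $\fc\mid\fa$, and let $\psi_0$ be a character of type $i+1\ge3$ whose conductor divides $\fc\fl$. If $\fc=\so$ or $p\nmid N$, then for all twists $\xi$ of large level
\[
|L_{\fc\fl}(\psi_0\xi)|_v\ge|\Omega|_v^{i+1}M_v(i).
\]
If $p\mid N$ and $i=2$, the same holds up to a positive factor depending only on $F$ and $N$.
\end{prop}

\begin{proof}
Represent each $\delta\in\Delta$ by an integral idele $t_\delta$ whose component $a_\delta^{-1}$ at $\fl$ is a unit, with $t_1=1$. The $a_\delta$ are distinct modulo $F^\times$. Indeed, otherwise some $\delta\ne1$ is represented by an idele $t$ with $t_\fl=1$. A power of $t$ lies in $\alpha\prod_{\fq\neq\fl}\so_\fq^\times$ for some $\alpha\in F^\times$, and looking at $\fl$ gives $\alpha=1$. Then $t$ is a unit everywhere and $\delta=1$.

Let $\varphi=\bigotimes_{\fq\ne\fl}\varphi_\fq$, where $\varphi_\fq=\psi_0^{-1}1_{\so_\fq^\times}$ for $\fq\mid\fc$ and $\varphi_\fq=1_{\so_\fq}$ otherwise. The functions
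\[
f_\delta(z)=\psi_0(t_\delta)\sum_{\alpha\in t_\delta^{-1}\so}\varphi(t_\delta\alpha)(z+\alpha)^{-i-1}
\]
are rational on $E_\fc$, and their poles have trivial $\fl$-primary component. Put $\psi=\psi_0\xi$. Sum $\psi(t)\varphi(t)1_{\ell^{-n}+\Z_\ell}(t_\fl)$ over the ideles $t$ modulo the units congruent to $1$ modulo $\fl^n$. We evaluate this sum as an Euler product, and also by grouping the terms into cosets of $F^\times$. These cosets are represented by the $t_\delta u^{-1}$ with $u\in G_n$. With $E_\fc[\fl^\infty]=F_\fl/\so_\fl$, the result is
\begin{equation}\label{Lsum}
\psi_\fl(\ell^{-n})L_{\fc\fl}(\psi)=\sum_{u\in G_n}\xi(u)^{-1}\sum_\delta f_\delta(a_\delta u\ell^{-n}).
\end{equation}

The special fibre of the smooth model of $E_\fc$ defines an absolute value on rational functions. Let $[f]$ be the distance from $f$ to the constants. Constants contribute nothing to \eqref{Lsum}. After subtracting constants and dividing by a scalar of absolute value $\max_\delta[f_\delta]$, the $f_\delta$ have reductions which are not all constant. The points $a_\delta u\ell^{-n}$ do not reduce to the reduction of a pole. Lemma \ref{lemSinnott} and \eqref{abspsi} now give $|L_{\fc\fl}(\psi)|_v=\max_\delta[f_\delta]\ge[f_1]$ for large $n$.

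If $\fc=\so$ or $p\nmid N$, the poles of $f_1$ have distinct reductions. At the pole $-1$, the principal part of $f_1$ is $\Omega^{i+1}Z^{-i-1}$, where $Z=\Omega(z+1)$. For a suitable constant $C$, the Laurent coefficients of $f_1-C$ in the parameter $t$ have absolute value at most $[f_1]$. For $h=\sum h_nZ^n\in\so_v[[t]]$, the residue of $h\,(f_1-C)\,dZ$ is $\Omega^{i+1}h_i$. Hence $[f_1]\ge|\Omega|_v^{i+1}M_v(i)$.

If $p\mid N$ and $i=2$, then $\Omega^{-3}f_1$ belongs to a fixed finite set of non-constant functions defined over a number field. This field has only finitely many primes dividing $N$, which gives the last assertion.
\end{proof}

\section{Bounding the norms from below}\label{secLow}

\subsection{A seminorm}
Let $\phi$ be a test function fixed by $\GL_2(\so_\fl)$, and let $\Psi$ be a primitive of $\eta=\Eis(\phi)$. Put
\[
\nu(\eta)=\inf_{\mathfrak m}\ \sup_{\gamma\in\Gamma(\mathfrak m)}\|\Psi-\gamma\Psi\|_v,
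\]
where $\mathfrak m$ runs over the ideals prime to $\fl$ such that $\Gamma(\mathfrak m)$ fixes $\eta$. This does not depend on $\Psi$, since $\mathfrak m$ can be divisible by any power of $p$. It is an ultrametric seminorm, and $\nu(\eta)\le\|[\eta]\|_v$ if $\eta$ is $\Gamma$-invariant.

Let $\mathcal G$ be the group of $g\in\GL_2(\A)$ with $g_\fp\in\GL_2(\so_\fp)$ and $g_\fl\in\GL_2(\so_\fl)$. Then $\nu$ is invariant under $\mathcal G\cap\GL_2(F)$. By strong approximation,
\begin{equation}\label{invariance}
\nu(\Eis(g\phi))=\nu(\Eis(\phi))\qquad\text{if }g\in\mathcal G\text{ and }\det g\in F^\times.
\end{equation}
For $\psi$ of type $k$ with $\mathfrak f_\psi\mid\fa$ put $U(\psi)=\bigoplus_{\mathfrak f_\psi\mid\fc\mid\fa}U(\psi,\fc)$.

\begin{lem}\label{lemHecke}
Let $\phi_\psi\in U(\psi)$ be given for each such $\psi$. Then for every $\psi$:
\begin{itemize}
\item[(i)] $\nu(\Eis_\psi(g\phi_\psi))\lesssim\nu(\Eis_\psi(\phi_\psi))$ for all $g\in\mathcal G$;
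\item[(ii)] $\nu(\Eis_\psi(\phi_\psi))\lesssim\nu\bigl(\sum_{\psi'}\Eis_{\psi'}(\phi_{\psi'})\bigr)$.
\end{itemize}
\end{lem}

\begin{proof}
For a prime $\fq\nmid pN\ell$ put $q=N\fq$ and $y_\psi=q\psi(\varpi_\fq)$, so that $|y_\psi|_v=1$. For any $r$, the ray class of $\fq$ modulo $\fa$ contains primes $\alpha\fq$ with $\alpha\equiv c\bmod Np^r$. Passing to such a prime multiplies $y_\psi$ by $\alpha^{1-k}\bar\alpha$, which is congruent to $c^{-m}$ modulo $p^r$. By \eqref{smooth}, every ray class therefore contains a prime with $|1+y_\psi|_v\gtrsim1$. Likewise, given $\psi'$, it contains a prime with $|1-y_\psi y_{\psi'}|_v\gtrsim1$.

If $L$ is a lattice in $F_\fq^2$ and $L'$ runs over its sublattices of index $q$, then $\sum1_{L'}=1_L+q1_{\fq L}$. By \eqref{central}, replacing a local component $1_L$ by $\sum1_{L'}$ thus multiplies $\Eis_\psi$ by $1+y_\psi$.

(i) Choose $\fq$ such that $\varpi_\fq\det g$ has trivial ray class modulo $\fa$ and $|1+y_\psi|_v\gtrsim1$. Put $g'=\diag(\varpi_\fq^{-1},1)$. Then $g=g_1g'g_2$, where $g_2$ fixes $\phi_\psi$ and \eqref{invariance} applies to $g_1$. The component of $g'\phi_\psi$ at $\fq$ is $1_L$ with $L=g'\so_\fq^2$. Each $L'$ is a translate of $\so_\fq^2$ under $\SL_2(F_\fq)$. So \eqref{invariance} gives $|1+y_\psi|_v\,\nu(\Eis_\psi(g'\phi_\psi))\le\nu(\Eis_\psi(\phi_\psi))$.

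(ii) Apply the lattice identity twice, starting from $\fq^{-1}\so_\fq^2$. The resulting lattices are translates of $\so_\fq^2$ under $\SL_2(F_\fq)$. By \eqref{invariance}, the value of $\nu$ on the sum in (ii) does not increase if each term is multiplied by $e_{\psi'}=q(1+y_{\psi'})^2/y_{\psi'}$. We have $|e_{\psi'}|_v\le1$ and
\[
e_\psi-e_{\psi'}=q(y_\psi-y_{\psi'})\bigl(1-(y_\psi y_{\psi'})^{-1}\bigr).
\]
For $\psi'\ne\psi$ choose a ray class on which $\psi'/\psi$ is not $1$. On this class $y_{\psi'}/y_\psi$ is a non-trivial root of unity of bounded order. So it contains a prime $\fq$ with $|e_\psi-e_{\psi'}|_v\gtrsim1$. Subtracting $e_{\psi'}$ times the original sum removes the term $\psi'$. We remove the boundedly many $\psi'\ne\psi$ one after another.
\end{proof}

\subsection{Twisted periods}
Let $\phi$ be a test function whose component at $\fl$ is $1_{\Z_\ell^2}$. Let $\chi$ be a character of $\Z_\ell^\times$ of conductor $\ell^n>1$, extended by zero to $\Q_\ell$. We obtain $\phi^\chi$ from $\phi$ by replacing this component by $\bar\chi(\ell^nx_1)\chi(x_2)$.

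\begin{lem}\label{lemperiod}
For $i,j\ge2$ with $i+j=m$ one has $|P_{ij}(\phi^\chi)|_v\le\nu(\Eis(\phi))$.
\end{lem}

\begin{proof}
Let $\nu'>\nu(\Eis(\phi))$. Choose $\mathfrak m$ prime to $\fl$ such that $\Gamma(\mathfrak m)$ fixes $\phi$ and $\|\Psi-\gamma\Psi\|_v\le\nu'$ on $\Gamma(\mathfrak m)$. Let $\overline V$ be the quotient of $V$ by the ball of radius $\nu'$. Let $\mathcal G_1$ be the group of $g\in\SL_2(\A)$ with $g_\fp\in\SL_2(\so_\fp)$. For $g\in\mathcal G_1\cap\SL_2(F)$, let $J(g)\in\overline V$ be the class of
\[
g^{-1}\lim_{y\to\infty}\Psi(g\cdot(0,y)).
\]
The limit exists by Lemma \ref{lemEis}(i). The function $J$ is left invariant under $\Gamma(\mathfrak m)$. So it extends to a locally constant function on $\mathcal G_1$ which is left invariant under the closure of $\Gamma(\mathfrak m)$, and in particular under $\SL_2(\so_\fl)$.

The extension is right invariant under $n(b)$ for $b\in F_\fl$. It suffices to check this at rational $g$. Approximate $b$ in $\A$ by elements $b'\in F$. Then $|b'|_v$ and $|\bar b'|_v$ tend to $0$. By Lemma \ref{lemEis}(i), the vector defining $J(gn(b'))$ is a polynomial in $b'$ and $\bar b'$. So its class is eventually $J(g)$.

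Let $w_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For rational $g$, and hence by local constancy for all $g\in\mathcal G_1$, we have in $\overline V$
\[
\int_\infty^0\Eis(g^{-1}\phi)=w_0J(gw_0)-J(g).
\]
Take $g=g_a=n(-a\ell^{-n})\in\SL_2(F_\fl)$, with $a\in\Z_\ell^\times$. Then $J(g_a)=J(1)$. At $\fl$, the first columns $(-a\ell^{-n},1)$ of the matrices $g_aw_0$ lie in one orbit of $\SL_2(\so_\fl)$. So $J(g_aw_0)$ does not depend on $a$ either.

Since $\chi$ is primitive, $\phi^\chi=\sum_a\bar\chi(a)g_a^{-1}\phi$, where $a$ runs over the units modulo $\ell^n$. As $\sum_a\bar\chi(a)=0$, the integral of $\Eis(\phi^\chi)$ vanishes in $\overline V$. Now apply Lemma \ref{lemEis}(ii).
\end{proof}

\subsection{Conclusion}
We single out a vector $\phi_{\psi,\fc}\in U(\psi,\fc)$ of the form $\varphi_1(x_1)\varphi_2(x_2)$. At $\fq\nmid\fc$ both factors are $1_{\so_\fq}$. Let $\fq^s\,\|\,\fc$ with $s\ge1$, and let $\fq^f\,\|\,\mathfrak f_\psi$. We put
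\[
\varphi_{1,\fq}=\begin{cases}1_{\fq^s}&\text{if }s=f,\\ N\fq\cdot1_{\fq^s}-1_{\fq^{s-1}}&\text{if }s>f,\end{cases}\qquad\varphi_{2,\fq}=\psi^{-1}1_{\so_\fq^\times}.
\]
The product lies in $W_s$. If $s>f$ it is orthogonal to $W_{s-1}$, because $\varphi_{1,\fq}$ is supported on $\fq^{s-1}$ and has integral zero.

\begin{prop}\label{proplower}
One has $\nu(\Eis_\psi(\phi_{\psi,\fc}))\gtrsim r_v(\fc)$.
\end{prop}

\begin{proof}
Take $i,j$ as in Lemma \ref{lemformal}(ii). The units of $\so$ are distinct modulo $\fl$, so there is a character $\psi_0$ of type $i+1$ with conductor dividing $\fl$. Let $\xi$ be a twist of large level $n$. Put $\psi_1=\psi_0\xi$ and $\psi_2=\psi/\psi_1$, which has type $j+1$. Let $\chi$ be the restriction of $\psi_1$ to $\Z_\ell^\times$.

Let $t,t'$ run over representatives of the class group which are trivial at $\fp$ and $\fl$, and put
\[
\Phi(x_1,x_2)=\sum_{t,t'}\psi_1(tt')\varphi_1(tt'x_1)\,\psi_2(t')\varphi_2(t'x_2).
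\]
Then $\Eis(\Phi)=w_F\sum_t\psi_1(t)\Eis_\psi(\diag(t^{-1},1)\phi_{\psi,\fc})$. Lemmas \ref{lemperiod} and \ref{lemHecke}(i) give
\[
|P_{ij}(\Phi^\chi)|_v\lesssim\nu(\Eis_\psi(\phi_{\psi,\fc})).
\]
The sum $P_{ij}(\Phi^\chi)$ is $w_F^2$ times a product of two sums over $\A^\times/\widehat\so^\times$. Writing these as Euler products, we find
\[
P_{ij}(\Phi^\chi)=w_F^2\,\psi_{1,\fl}(\ell^{-n})\,L_\fl(\psi_1)\,L_{\fc\fl}(\psi_2)\prod_{\fq^s\|\fc,\ s\geq1}\psi_1(\varpi_\fq)^s\,e_\fq,
\]
where $e_\fq=1$ if $s=f$ and $e_\fq=N\fq-\psi_1(\varpi_\fq)^{-1}$ if $s>f$.

The idele $\varpi_\fq$ has infinite order in $\mathcal C$, so the order of $\xi(\varpi_\fq)$ tends to infinity with $n$. Roots of unity of $\ell$-power order have distinct reductions. Hence $|e_\fq|_v\ge|N\fq|_v$ for large $n$. By \eqref{abspsi} and Proposition \ref{propL},
\[
|P_{ij}(\Phi^\chi)|_v\gtrsim|\Omega|_v^k\,M_v(i)M_v(j)\,|\fc|_v^{-i-1}.
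\]
If $|\fc|_v\ne1$, then $p\mid N$ and $i+1=k-3$. So the right side is $\gtrsim r_v(\fc)$ by Lemma \ref{lemformal}(ii).
\end{proof}

We can now prove the lower bound in Proposition \ref{propnorm}. Let $\eta=\sum a_\iota\eta_\iota$ and fix an index $\iota$. Put $\psi=\psi_\iota$, and let $\phi\in U(\psi)$ be the sum of the $a_{\iota'}\phi_{\iota'}$ with $\psi_{\iota'}=\psi$. The $U(\psi,\fc)$ are irreducible and pairwise inequivalent representations of $\GL_2(\so/\fa)$. So some element of $\overline\Q[\GL_2(\so/\fa)]$ sends $\phi_\iota$ to $\phi_{\psi,\fc_\iota}$ and the other $\phi_{\iota'}$ occurring in $\phi$ to $0$. It can be taken from a finite set independent of $m$ and $v$. By Proposition \ref{proplower} and both parts of Lemma \ref{lemHecke},
\[
|a_\iota|_v\,r_v(\fc_\iota)\lesssim\nu(\Eis_\psi(a_\iota\phi_{\psi,\fc_\iota}))\lesssim\nu(\Eis_\psi(\phi))\lesssim\nu(\eta)\le\|[\eta]\|_v.
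\]
This completes the proof of Proposition \ref{propnorm}.

\section{Proof of the main theorem}\label{secP}

\subsection{The size of the regulator}

\begin{lem}\label{lemarch}
Let $\psi$ have type $k$ and let $\mathfrak f_\psi\mid\fc$. Then $x=L_\fc(\psi)/\Omega^k$ is algebraic. The average of $\log|x'|^2$ over its conjugates $x'$ over $F$ is
\[
-k\Bigl(\log\frac{4\pi^2}{|d|}+\gamma_0-\frac{L'}L(1,\varepsilon)\Bigr)+O(1).
\]
\end{lem}

\begin{proof}
Let $\varphi$ be the function on $\A$ with components $\psi^{-1}1_{\so_\fq^\times}$ for $\fq\mid\fc$ and $1_{\so_\fq}$ otherwise. Put $\Phi=w_F^{-1}\sum_t\psi(t)\varphi(t\,\cdot)$, with representatives $t\in\fc\widehat\so$ of the class group. This is a finitely supported function on $F/\so\subset E_\so$ with algebraic values, and
\[
x=\sum_{\alpha\in F^\times}\Phi(\alpha)(\Omega\alpha)^{-k}.
\]
So $(k-1)x$ is the coefficient of $Z^{k-2}$ in $\sum_{a\in F/\so}\Phi(a)\wp(Z-\Omega a)$, where $\wp$ belongs to the lattice $\Omega\so$. This description shows that $x$ is algebraic, and it is compatible with conjugation.

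Let $\sigma\in\operatorname{Gal}(\overline\Q/F)$, and write the period lattice of $(E_\so,\Omega\,dz)^\sigma$ as $\Omega_\sigma\fb$. The map $F/\so\to F/\fb$ induced by $\sigma$ is an $\so$-linear isomorphism. So it is multiplication by an idele $u$ generating $\fb$, and
\[
\sigma x=\Omega_\sigma^{-k}\,\psi^\sigma(u)\,L_\fc(\psi^\sigma).
\]
We have $|\psi^\sigma(u)|=N\fb^{-k/2}$, and the logarithm of the Euler product is bounded. Hence $\log|\sigma x|^2=-k\log(|\Omega_\sigma|^2N\fb)+O(1)$.

The lattice $\Omega_\sigma\fb$ has discriminant $1$ and covolume $|\Omega_\sigma|^2N\fb\sqrt{|d|}/2$. If it is homothetic to $\Z+\Z\tau$ with $\operatorname{Im}\tau>0$, and $\eta$ is Dedekind's function, it follows that
\[
|\Omega_\sigma|^2N\fb=\frac{8\pi^2}{\sqrt{|d|}}\operatorname{Im}(\tau)|\eta(\tau)|^4.
\]
By the theory of complex multiplication, all ideal classes $\fb$ occur equally often. By Kronecker's limit formula, the average of $\log(\operatorname{Im}(\tau)|\eta(\tau)|^4)$ over the class group is $\gamma_0-\log(2\sqrt{|d|})-\frac{L'}L(1,\varepsilon)$. The lemma follows.
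\end{proof}

\begin{prop}\label{propD}
One has
\[
\log\mathcal D_m=\kappa\,m\Bigl(\log\frac{|d|\,m}{4\pi^2}-1-\gamma_0\Bigr)+\mathfrak n_\Gamma(m)\,m-\kappa R_F(m)+O(m^{1/4}).
\]
\end{prop}

\begin{proof}
Put $\lambda_\iota=\lambda_{\psi_\iota,\phi_\iota}$. By \eqref{abspsi}, the operators $g\mapsto\psi(t)g(t\,\cdot)$ are isometries of $\mathcal B(\Gamma)$ for $\|\cdot\|_v$. Their average over the ray class group modulo $\fa$ is the projection onto the eigenspace belonging to $\psi$. On this eigenspace, $\|\cdot\|_v$ is the supremum norm on $\mathcal P$. Since the $\phi_\iota$ come from a fixed finite set,
\[
\Bigl\|\sum a_\iota\lambda_\iota\Bigr\|_v\approx\max|a_\iota|_v.
\]
Let $\mathfrak d$ be the fractional ideal with $\bigwedge^\kappa\lambda(H^1(\Gamma;\Lambda)_\free)=\mathfrak d\bigwedge^\kappa\mathcal B_\so$. Then $\mathcal D_m=N\mathfrak d$. By Lemma \ref{lemdec}, $\lambda$ sends $[\eta_\iota]$ to $L_{\fc_\iota}(\psi_\iota)\lambda_\iota$. So Proposition \ref{propnorm} gives, at every place $v$,
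\[
|\mathfrak d|_v\approx\prod_\iota\Bigl|\fc_\iota^k\,m!_F\,\frac{L_{\fc_\iota}(\psi_\iota)}{\Omega^k}\Bigr|_v.
\]
Apply the product formula in a number field containing $F$ and the numbers $L_{\fc_\iota}(\psi_\iota)/\Omega^k$. By \eqref{conductors} and Lemma \ref{lemarch},
\[
\log\mathcal D_m=k\,\mathfrak n_\Gamma(m)+\kappa\log N(m!_F)-\kappa k\Bigl(\log\frac{4\pi^2}{|d|}+\gamma_0-\frac{L'}L(1,\varepsilon)\Bigr)+O(m^{1/4}).
\]
By the prime number theorem for $\varepsilon$, the series $\sum\varepsilon(p^j)p^{-j}\log p$ converges to $-\frac{L'}L(1,\varepsilon)$. Hence
\[
\log N(m!_F)=\sum_{p^j}\bigl(1+\varepsilon(p^j)\bigr)\Bigl\lfloor\frac m{p^j}\Bigr\rfloor\log p=\log m!-m\frac{L'}L(1,\varepsilon)-R_F(m).
\]
The terms with $\frac{L'}{L}(1,\varepsilon)$ cancel up to $O(1)$, and Stirling's formula finishes the proof.
\end{proof}

\subsection{Torsion in degree one}\label{secH1}
Since $V^\Gamma=0$, the group $H^1(\Gamma;\Lambda)_\tors$ is isomorphic to $Q_m=(\Lambda\otimes\Q/\Lambda)^\Gamma$. For a positive integer $M$, its $M$-torsion $Q_m[M]$ is the part of degree $m$ of the ring $(\so/M)[z_1,z_2]^\Gamma$. This ring is finitely generated, because $\Gamma$ acts through a finite group. By the Hilbert--Serre theorem $\log|Q_m[M]|$ is a quasi-polynomial for large $m$, and it is at most $2(m+1)\log M$. So
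\[
\log|Q_m[M]|=\beta_M(m)\,m+O_M(1)
\]
for a periodic function $\beta_M$.

\begin{prop}\label{propH1}
Let $M_n=N\cdot(n!)^n$. The functions $\beta_{M_n}$ converge uniformly to a continuous function $\beta_\Gamma$ on $\widehat\Z$, and $\log|Q_m|=\beta_\Gamma(m)m+o(m)$.
\end{prop}

\begin{proof}
Since $|Q_m|=|Q_m[M]|\,|MQ_m|$, it is enough to show that
\begin{equation}\label{tail}
\lim_{n\to\infty}\limsup_{m\to\infty}\frac{\log|M_nQ_m|}m=0.
\end{equation}
Let $Q_{m,p}$ be the $p$-primary part of $Q_m$, and put $b=pN$. The operator $u=n(b)-1$ is divisible by $p$ on $\Lambda$. So $-bz_2\partial/\partial z_1=\log(1+u)$ is the product of $u$ and the $p$-integral operator $1-u/2+u^2/3-\cdots$. It therefore kills $Q_{m,p}$, and so does $bz_1\partial/\partial z_2$. Thus the coefficient of $z_1^iz_2^{m-i}$ in an element of $bQ_{m,p}$ is killed by $\gcd(i,m)$. At most $2m/p^s$ indices $i$ have $p^s\mid\gcd(i,m)$. Hence, for $r\geq 0$,
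\begin{equation}\label{deep}
\log|p^rbQ_{m,p}|\le2\log p\sum_{s>r}\frac{2m}{p^s}\le\frac{8m\log p}{p^{r+1}}.
\end{equation}
Taking $r=n-1$, we see that the primes $p\le n$ contribute nothing to the limit \eqref{tail}.

Now let $p>n\ge N$, let $\fp\mid p$ and put $q=N\fp$. Then $\Gamma$ maps onto $\SL_2(\mathbb F_q)$. By Dickson's theorem \cite{Di}, the invariants of this group in $\mathbb F_q[z_1,z_2]$ form a polynomial ring on generators of degrees $q+1$ and $q^2-q$. So $\dim_{\mathbb F_q}Q_m[\fp]\le m/(q^2-q)$, with $1$ added if $q+1$ divides $m$. We have
\[
|Q_{m,p}|\le|p^2Q_{m,p}|\prod_{\fp\mid p}|Q_m[\fp]|^4.
\]
By \eqref{deep} with $r=1$ and the divisor bound,
\[
\sum_{p>n}\log|Q_{m,p}|=O\Bigl(m\sum_{p>n}\frac{\log p}{p^2}+m^{1/4}\Bigr).
\]
This proves \eqref{tail}.
\end{proof}

\subsection{Conclusion}
Propositions \ref{propreg} and \ref{propD} give \eqref{mainratio}, and Proposition \ref{propH1} gives \eqref{mainH1}. For $\Gamma=\Gamma(\fa)$ the group $Q_m$ contains $\fa^{-1}\Lambda/\Lambda$, so $\beta_\Gamma\ge\log N\fa$.

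To see that $R_F(m)=o(m)$, fix $\delta>0$. The terms with $p^j\le\delta m$ contribute $O(\delta m)$ by Chebyshev's bound. Those with $\delta m<p^j\le m$ contribute $o(m)$, by partial summation and the prime number theorem for $\varepsilon$. The rest is $m$ times the tail of a convergent series. Now \eqref{mainH2} follows, and Theorem \ref{main} is proved.

Finally, let $\Gamma=\Gamma(\fa)$. If $\fb\mid\fa$ has a prime factor not dividing $6$, then the cusp stabilizers of $\Gamma(\fb)$ are unipotent and
\[
\kappa_m(\fb)=\frac{h_F}{w_F}N\fb^2\prod_{\fq\mid\fb}(1-N\fq^{-2}).
\]
Under the hypothesis of \eqref{principal} this applies to every $\fa\fq^{-j}$. It gives $\sum_j\kappa_m(\fa\fq^{-j})=\kappa/(N\fq^2-1)$ for each $\fq\mid\fa$, which proves \eqref{principal}.

\end{document}
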